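\documentclass[a4paper,onecolumn,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fq}{\mathbf{F}_{\!q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newlist{statements}{enumerate}{1}
\setlist[statements]{label=\textup{(\arabic*)},itemsep=.125\baselineskip}

\titleformat{\section}{\filcenter\normalfont\bfseries\large}{\normalfont\thesection.\ }{0ex}{}
\titleformat{\subsection}{\normalfont\itshape}{\normalfont\thesubsection\ }{0ex}{}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
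\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{dfno}{Definition}

\begin{document}
\title{\bfseries Small points of Drinfeld modules\\ and root discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Drinfeld module of generic characteristic has the Bogomolov
property over every separable extension of bounded root discriminant: the
canonical heights of its non-torsion points stay away from zero. This applies
to the maximal unramified extension of a global function field and to the
maximal tame extension unramified outside a finite set. The rank and the
endomorphism ring of the module are arbitrary.

The result is quantitative. For a module of rank $r$ over a field of root
discriminant $\Delta$ we bound the number of torsion points above by
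$\Delta^{r+\eps}$, and the nonzero heights below by $\Delta^{-r(r+1)-\eps}$, up
to constants independent of the field. For Galois extensions the second bound
improves to $\Delta^{-r-\eps}$. In the torsion bound and in the Galois bound
the exponent $r$ is optimal.
\end{abstract}

\section*{Introduction}

Let $F$ be a global function field with field of constants $\Fq$, and let
$A\subset F$ be the ring of functions regular away from a fixed place $\infty$.
Let $K$ be a finite separable extension of $F$ with separable closure $K^s$,
and let $\phi$ be a Drinfeld $A$-module of generic characteristic and rank $r$
over $K$. Denis \cite{denis} attached to $\phi$ a canonical height $\hh$ which
vanishes precisely at the torsion points. Repeated division of a non-torsion
point produces points of arbitrarily small positive height. Our subject is the
ramification of the fields that contain such points.

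In the terminology of Bombieri and Zannier \cite{bz}, an algebraic extension
$\cL/K$ has the \emph{Bogomolov property} for $\phi$ if $\hh$ has a positive
lower bound on the non-torsion points of $\phi(\cL)$. David and Pacheco
\cite{dp} proved this for the maximal abelian extension. For modules with
complex multiplication Bauch\`ere \cite{bauchere} treated Galois extensions in
which the fixed field of the center has bounded local degrees at some finite
place. Ghioca \cite{ghioca} obtained lower bounds in terms of the number of
places of bad reduction in the field of the point.

All of these results need some control of the Galois group or of the
decomposition of places. The problem solved here is whether a bound on
ramification is enough by itself. The first test case is the maximal unramified
extension of a field of genus at least $2$, which is far from abelian and has
infinite local degree at every place.

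\begin{dfno}
The \emph{root discriminant} of a finite separable extension $L/F$ is
\[
\rd(L)=q^{\deg(\fD_{L/F})/[L:F]},
\]
where $\fD_{L/F}$ is the different divisor, the places above $\infty$ included,
and its degree is taken over $\Fq$. An extension $\cL\subset K^s$ of $K$ has
\emph{bounded root discriminant} if $\rd(L)$ is bounded on its finite
subextensions $L/K$.
\end{dfno}

\begin{ithm}\label{intro-bog}
Let $\cL\subset K^s$ be an extension of $K$ of bounded root discriminant. Then
$\cL$ has the Bogomolov property for $\phi$. Moreover $\phi(\cL)$ is the direct
sum of a finite $A$-module and a free $A$-module of countably infinite rank.
\end{ithm}

The hypothesis holds for the maximal tame extension of $K$ unramified outside a
finite set $S$. More generally it holds for every Galois extension that is
unramified outside $S$ and has bounded upper ramification breaks at the places
of $S$, by the formula for the different in \cite[Ch.~IV]{serre}. It also holds
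for every asymptotically good tower. Over number fields the corresponding class
of extensions is the subject of the recent preprint \cite{brd}, which we do not
use. The second assertion of the theorem extends the Mordell--Weil theorem of
Poonen \cite{poonen} for finite extensions.

Theorem~\ref{intro-bog} becomes false in finite characteristic, and also if the
place $\infty$ is left out of the discriminant (\S\ref{sharp}). We deduce it
from the following estimates, in which the degree of the field does not appear.

\begin{ithm}\label{intro-height}
For every $\eps>0$ there is a constant $c=c(\phi,K,\eps)>0$ with the following
property. Let $L/K$ be a finite separable extension and let $x\in\phi(L)$ be a
non-torsion point. Then:
\begin{statements}
\item $\hh(x)\ge c\,\rd(L)^{-r(r+1)-\eps}$,
\item $\hh(x)\ge c\,\rd(L)^{-r-\eps}$ if $L/K$ is Galois.
\end{statements}
\end{ithm}

This should be compared with the Lehmer problem posed by Denis \cite{denis},
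which asks for the inequality $\hh(x)\ge c/[K(x):K]$. Bounds of Dobrowolski
type are known under assumptions of complex multiplication or of supersingular
reduction \cite{denis,demangos,bg}, and Bosser and Galateau \cite{bg} proved a
bound polynomial in the degree for arbitrary modules.
Theorem~\ref{intro-height} gives the Lehmer inequality for the separable points
with $\rd(K(x))\le[K(x):K]^\delta$, for any fixed $\delta<1/(r^2+r)$. It does not
settle the Lehmer problem in general.

Both estimates come from a count of small points. It is similar in form to the
counting theorem of Masser for elliptic curves \cite{masser}, with the root
discriminant in place of the degree.

\begin{ithm}\label{intro-count}
For every $\eps>0$ there are constants $c,C>0$, depending only on $\phi$, $K$
and $\eps$, such that for every finite separable extension $L/K$ the set
\[
\{x\in L \mid \hh(x)\le c\,\rd(L)^{-r-\eps}\}
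\]
spans an $\Fq$-vector space with at most $C\rd(L)^{r+\eps}$ elements. In
particular $\phi(L)$ has at most $C\rd(L)^{r+\eps}$ torsion points.
\end{ithm}

For every $\phi$ the exponent $r$ in Theorem~\ref{intro-height}~(2) and in
Theorem~\ref{intro-count} is best possible (Theorem~\ref{optimal}). We do not
know the best exponent in Theorem~\ref{intro-height}~(1). It lies between $r$
and $r(r+1)$.

\bigbreak
Here is an outline of the argument. Choose a separating element $t\in A$ and put
$\partial=d/dt$. Since $\partial$ kills $q$-th powers, we have
\[
\partial(\phi_t(x))=t\,\partial x+\eta(x)
\]
for an additive polynomial $\eta$. Modulo additive polynomials in $x$, the
derivative of $\phi_{t^\kappa}(x)$ is therefore $t^\kappa\partial x$, and the
factor $t^\kappa$ has height proportional to $\kappa$. On the other hand, if $x$
is small enough then $\phi_{t^\kappa}(x)$ has bounded height. By the Hurwitz
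formula its derivative then has height at most $\log\rd(L)+O(1)$.

To compare the two statements we eliminate the additive polynomials by a
determinant of Moore type, evaluated on a vector space of small points. The
rows used for the elimination cost $O(\kappa)$ in height, which is as much as
the factor $t^\kappa$ gains. We make this cost negligible by adding the
Frobenius powers $(\partial x)^q,(\partial x)^{q^2},\dotsc$ as further rows. The
determinant must then vanish, so the small points satisfy a common additive
differential equation. A zero estimate converts this equation into a bound on
their number.

Several ingredients are familiar. Bounding a derivative through the genus is the
basis of the Mason--Stothers inequality \cite{mason}. The $t$-modules obtained
by differentiating a Drinfeld module appear in transcendence theory, see
Brownawell and Denis \cite{bd}. In the Galois case we distinguish two cases
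according to the rank of the module generated by the conjugates, as Amoroso and
David \cite{ad} do for the multiplicative group.

\section{Heights and discriminants}

\subsection{The setting}\label{setting}

We keep the notation of the introduction. Let $p$ be the characteristic and $g$
the genus of $F$. All logarithms are to the base $q$. For nonzero $a\in A$ we put
$|a|=\#(A/aA)$. This extends to an absolute value on the completion $F_\infty$.

We regard the elements of the twisted polynomial ring $K[\tau]$ as additive
polynomials via $\tau(X)=X^q$. The symbol $\deg$ applied to such an element
means its degree in $\tau$. The Drinfeld module is a homomorphism of
$\Fq$-algebras $\phi\colon A\to K[\tau]$ such that $\phi_a$ has constant
coefficient $a$ and degree $r\log|a|$ for $a\ne0$.

Fix $t\in A$ which is not a $p$-th power in $F$. Then $K$ is a finite separable
extension of $\Fq(t)$. Write
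\[
\phi_t=t+a_1\tau+\dotsb+a_R\tau^R,\qquad a_R\ne0,\qquad Q=q^R=|t|^r .
\]
Throughout the paper $L$ denotes a finite extension of $K$ inside $K^s$. The
letters $c$ and $C$ denote positive constants which may change from line to
line. They depend only on $\phi$, $K$, $t$, and on $\eps$ when it is present.

For a place $w$ of $L$ let $\deg w$ be the degree of its residue field over
$\Fq$. We normalize the absolute values of $L$ by
\[
\log|x|_w=-\frac{\deg w}{[L:F]}\,\ord_w(x).
\]
They satisfy the product formula. The Weil height $h(x)=\sum_w\log^+|x|_w$ does
not depend on the field $L$ containing $x$, and $h(t)=\log|t|$.

\subsection{Heights of vector spaces}

The canonical local height at $w$ is
\[
\lambda_w(x)=\lim_{n\to\infty}Q^{-n}\log^+|\phi_{t^n}(x)|_w .
\]
We use the following standard properties \cite{denis,poonen}.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em,itemsep=.125\baselineskip]
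\item\label{H1} $\lambda_w(x+y)\le\max\{\lambda_w(x),\lambda_w(y)\}$.
\item\label{H2} $\lambda_w(\phi_a(x))=|a|^r\lambda_w(x)$ for all $a\in A$.
\item\label{H3} There is a constant $e\ge0$, independent of $L$, such that
\[
\sum_w\,\sup_{x\in L}\,\bigl|\lambda_w(x)-\log^+|x|_w\bigr|\le e .
\]
\end{enumerate}
The uniformity in \ref{H3} holds because the difference $\lambda_v-\log^+|\cdot|_v$
is bounded on the algebraic closure of each completion $K_v$, and is identically
zero for almost all places $v$ of $K$.

The canonical height is $\hh=\sum_w\lambda_w$. It is subadditive, it is
invariant under $\Gal(K^s/K)$, and it vanishes exactly at the torsion points. It
has the Northcott property: there are finitely many points of bounded height
and bounded degree over $K$.

\begin{dfn}
For a finite $\Fq$-subspace $M\subset L$ we set
\[
\|M\|_w=\max\bigl\{1,\ \max_{x\in M}|x|_w\bigr\},\quad
h(M)=\sum_w\log\|M\|_w,\quad
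\hh(M)=\sum_w\max_{x\in M}\lambda_w(x).
\]
For an integer $n\ge0$ we set $M_n=M+\phi_t(M)+\dotsb+\phi_{t^n}(M)$.
\end{dfn}

\begin{lem}\label{spaces}
Let $x_1,\dotsc,x_\rho\in L$ with $\rho\ge1$.
\begin{statements}
\item\label{sp-span} If $M$ is the $\Fq$-span of the $x_j$ then
$\hh(M)\le\sum_j\hh(x_j)$.
\item\label{sp-box} If the $x_j$ are $A$-linearly independent in $\phi(L)$, then
for every $b\ge1$ there is a finite $\Fq$-subspace $M\subset L$ such that
\[
\#M\ge b,\qquad \hh(M)\le C\,b^{r/\rho}\sum\nolimits_j\hh(x_j).
\]
\item\label{sp-iter} Every finite $\Fq$-subspace $M\subset L$ satisfies
$h(M_n)\le Q^n\hh(M)+e$.
\end{statements}
\end{lem}
\begin{proof}
Claim \ref{sp-span} follows from \ref{H1} and \ref{H2}. For \ref{sp-box}
consider the $\Fq$-vector space $U=\{a\in A\mid |a|\le Cb^{1/\rho}\}$. By the
Riemann--Roch theorem it has at least $b^{1/\rho}$ elements, for a constant $C$
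depending only on $A$. The sums $\sum_j\phi_{u_j}(x_j)$ with $u_j\in U$ are
pairwise distinct, and the space they form has the required height by \ref{H1}
and \ref{H2}. The same two properties give $\hh(M_n)\le Q^n\hh(M)$, so
\ref{sp-iter} follows from \ref{H3}.
\end{proof}

\subsection{Derivatives}

The derivation $\partial=d/dt$ of $\Fq(t)$ extends uniquely to $L$. The next
lemma is the only place where the discriminant enters the proof of
Theorem~\ref{intro-count}.

\begin{lem}\label{derivative}
There are real numbers $\delta_w>0$, almost all equal to $1$, such that
\[
|\partial x|_w\le\delta_w\max\{1,|x|_w\}^2\quad\text{for all }x\in L,
\qquad
\sum_w\log\delta_w=\log\rd(L)+2g-2 .
\]
\end{lem}
\begin{proof}
Let $\pi$ be a uniformizer at $w$ and put $\delta_w=|dt/d\pi|_w^{-1}$. If $x$ is
regular at $w$ then so is $dx/d\pi$. If $x$ has a pole of order $n\ge1$ then
$dx/d\pi$ has a pole of order at most $n+1\le2n$. This proves the inequality.

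The sum $\sum_w\log\delta_w$ is the degree of the divisor of $dt$ on $L$ divided
by $[L:F]$. That divisor is the sum of $\fD_{L/F}$ and the pullback of the
divisor of $dt$ on $F$, which has degree $2g-2$.
\end{proof}

\section{Additive differential operators}

\subsection{The action of $t$}

Let $J=L[\tau]\oplus L[\tau]\,\partial$ be the free left $L[\tau]$-module on the
symbols $1$ and $\partial$. An element $u=f_0+f_1\partial$ of $J$ defines a map
\[
u\colon L\to L,\qquad u(x)=f_0(x)+f_1(\partial x).
\]
Differentiating $\phi_t(x)$ we find
\begin{equation}\label{chain}
\partial(\phi_t(x))=t\,\partial x+\eta(x),\qquad
\eta=1+(\partial a_1)\tau+\dotsb+(\partial a_R)\tau^R .
\end{equation}

\begin{dfn}
The $L$-linear map $T\colon J\to J$ is given by
\[
T(f_0+f_1\partial)=(f_0\phi_t+f_1\eta)+(f_1t)\,\partial ,
\]
all products being taken in $L[\tau]$. For integers $k,i\ge0$ we denote by
$J_{k,i}\subset J$ the $L$-subspace defined by $\deg f_0<k$ and $\deg f_1<i$.
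\end{dfn}

By \eqref{chain} we have $(Tu)(x)=u(\phi_t(x))$ for all $u\in J$ and $x\in L$.
The subspace $L[\tau]$ is stable under $T$, and it is the Anderson motive of
$\phi$. Two more properties can be read off from the definition:
\begin{gather}
T(J_{k,i})\subset J_{k+R,\,i}\quad\text{if }k\ge i,\label{degrees}\\
T(\tau^j\partial)\equiv t^{q^j}\tau^j\partial\pmod{L[\tau]}.\label{eigen}
\end{gather}

The eigenvectors in \eqref{eigen} do not lift to $J$. The reason is that $\eta$
has constant coefficient $\partial t=1$, so this is where generic characteristic
is used.

\begin{lem}\label{injective}
For every $j\ge0$ the map $T-t^{q^j}$ is injective on $J$.
\end{lem}
\begin{proof}
Let $f_0+f_1\partial$ be in the kernel. Then $f_1t=t^{q^j}f_1$. The elements
$t^{q^l}$, $l\ge0$, are pairwise distinct, so $f_1=b\tau^j$ with $b\in L$. The
other component gives
\begin{equation}\label{lift}
f_0\phi_t-t^{q^j}f_0=-b\,\tau^j\eta .
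\end{equation}
If $f_0=0$ then $b=0$ and we are done. Otherwise let $\alpha\tau^l$ be the term
of lowest degree in $f_0$. The left hand side of \eqref{lift} has no terms of
degree less than $l$, and its coefficient at $\tau^l$ is
$\alpha(t^{q^l}-t^{q^j})$. The right hand side has no terms of degree less than
$j$. Hence $l\ge j$. It follows that the coefficient at $\tau^j$ vanishes on the
left, while on the right it equals $-b$. So $b=0$ and $f_0\phi_t=t^{q^j}f_0$.
This is impossible because $\deg\phi_t>0$.
\end{proof}

\subsection{A zero estimate}

\begin{lem}\label{zero}
Let $M\subset L$ be a finite $\Fq$-subspace and let $k\ge i\ge1$ be integers. If
a nonzero element $u\in J_{k,i}$ vanishes on $M_i$, then $\#M<q^{k+Ri}$.
\end{lem}
\begin{proof}
Consider the element
\[
f=(T-t)(T-t^q)\dotsm(T-t^{q^{i-1}})\,u .
\]
It lies in $L[\tau]$ by \eqref{eigen}, it has degree less than $k+Ri$ by
\eqref{degrees}, and it is nonzero by Lemma~\ref{injective}. For $x\in M$ the
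value $f(x)$ is a linear combination of the values $u(\phi_{t^m}(x))$ with
$0\le m\le i$, all of which are zero. Thus $M$ consists of roots of $f$, and
there are at most $q^{\deg f}$ of these.
\end{proof}

\section{Counting small points}

\subsection{A determinant estimate}

\begin{lem}\label{determinant}
Let $M\subset L$ be a finite $\Fq$-subspace and let $\kappa,i\ge1$ be integers.
Set
\[
n=\kappa+i,\qquad s=1+q+\dotsb+q^{i-1}.
\]
Suppose that no nonzero element of $J_{Rn,\,i}$ vanishes on $M_i$. Then
\[
\kappa\log|t|\le\log\rd(L)+2g-2+\Bigl(2+\frac{nQ}{s}\Bigr)\,h(M_{\kappa+2i}).
\]
\end{lem}
\begin{proof}
The elements
\begin{equation}\label{basis}
\tau^l\phi_{t^m},\qquad 0\le l<R,\quad 0\le m<n,
\end{equation}
have the degrees $0,1,\dotsc,Rn-1$, so they form a basis of $J_{Rn,\,0}$. We
complete it to a basis of $J_{Rn,\,i}$ in two ways. The first basis uses the
elements $\tau^j\partial$ and the second uses the elements
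$T^\kappa(\tau^j\partial)$, with $0\le j<i$ in both cases. The latter elements
belong to $J_{i+R\kappa,\,i}\subset J_{Rn,\,i}$ by \eqref{degrees}. By
\eqref{eigen} the transition matrix is block triangular with determinant
$t^{\kappa s}$.

By assumption the members of the first basis are $L$-linearly independent as
functions on $M_i$. We can therefore choose $Rn+i$ points of $M_i$ at which the
matrix of their values has a nonzero determinant $D$. The second basis,
evaluated at the same points, has determinant $t^{\kappa s}D$.

Fix a place $w$ and write $N_w=\|M_{\kappa+2i}\|_w$. If $x\in M_i$ and
$0\le m\le n$, then $\phi_{t^m}(x)$ lies in $M_{\kappa+2i}$. Hence the entries in
the row of $\tau^l\phi_{t^m}$ have absolute value at most $N_w^{q^l}$. Since
$1+q+\dotsb+q^{R-1}\le Q$, the rows \eqref{basis} together contribute at most
$N_w^{nQ}$ to either determinant. The entries of the other rows are
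\[
(\partial x)^{q^j}\quad\text{and}\quad\bigl(\partial\,\phi_{t^\kappa}(x)\bigr)^{q^j}
\]
respectively. By Lemma~\ref{derivative} both have absolute value at most
$(\delta_wN_w^2)^{q^j}$. The ultrametric inequality thus gives the same bound
for the two determinants:
\[
|D|_w\,\max\{1,|t|_w\}^{\kappa s}
=\max\bigl\{|D|_w,\ |t^{\kappa s}D|_w\bigr\}
\le\delta_w^{\,s}\,N_w^{\,nQ+2s}.
\]
Take logarithms and sum over $w$. The contribution of $D$ vanishes by the
product formula, and we obtain
\[
\kappa s\log|t|\le s\,(\log\rd(L)+2g-2)+(nQ+2s)\,h(M_{\kappa+2i}).\qedhere
\]
\end{proof}

\subsection{The counting theorem}

We now choose the parameters. Put $H=e+1$, with $e$ the constant of \ref{H3}.

\begin{dfn}\label{parameters}
Let $\kappa$ be the least positive integer such that
\[
\kappa\log|t|\ge\log\rd(L)+2g+2H,
\]
and let $i$ be the least positive integer such that $q^{i-1}\ge(\kappa+i)\,QH$.
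We set
\[
B(L)=Q^{\kappa+2i}.
\]
\end{dfn}

\begin{lem}\label{size}
$B(L)\le C\,\rd(L)^r\,(1+\log\rd(L))^{2R}$.
\end{lem}
\begin{proof}
The minimality of $\kappa$ gives $Q^\kappa=|t|^{r\kappa}\le C\rd(L)^r$ and
$\kappa\le C(1+\log\rd(L))$. We have $i\ge2$, so the minimality of $i$ gives
$q^{i-2}<(\kappa+i)QH$. If $i\le\kappa$ this implies $q^i\le C\kappa$. If
$i>\kappa$ it implies that $i$ is bounded by a constant. In both cases
$Q^{2i}=q^{2Ri}\le C\kappa^{2R}$.
\end{proof}

\begin{thm}\label{count}
Let $M\subset L$ be a finite $\Fq$-subspace. If $\hh(M)\le B(L)^{-1}$ then
$\#M<B(L)$.
\end{thm}
\begin{proof}
Let $\kappa$ and $i$ be as in Definition~\ref{parameters}, and let $n$ and $s$ be
as in Lemma~\ref{determinant}. Lemma~\ref{spaces}~\ref{sp-iter} shows that
$h(M_{\kappa+2i})\le H$. The choice of $i$ gives $nQH\le q^{i-1}\le s$. The right
hand side of the inequality in Lemma~\ref{determinant} is therefore at most
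\[
\log\rd(L)+2g+2H-1,
\]
which is less than $\kappa\log|t|$. So the hypothesis of that lemma fails: some
nonzero element of $J_{Rn,\,i}$ vanishes on $M_i$. Lemma~\ref{zero} now yields
$\#M<q^{Rn+Ri}=B(L)$.
\end{proof}

\begin{cor}\label{torsion}
The points $x\in L$ with $\hh(x)\le(B(L)\log B(L))^{-1}$ span an $\Fq$-vector
space with fewer than $B(L)$ elements. In particular $\phi(L)$ has fewer than
$B(L)$ torsion points.
\end{cor}
\begin{proof}
The number $\log B(L)$ is an integer. If the claim were false we could choose
$\log B(L)$ such points that are linearly independent over $\Fq$. Their span $M$
would have $B(L)$ elements, and $\hh(M)\le B(L)^{-1}$ by
Lemma~\ref{spaces}~\ref{sp-span}. This contradicts Theorem~\ref{count}.
\end{proof}

Theorem~\ref{intro-count} follows from this corollary and Lemma~\ref{size}.

\section{Applications}

\subsection{Lower bounds for the height}

\begin{thm}\label{independent}
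Let $x_1,\dotsc,x_\rho\in\phi(L)$ be $A$-linearly independent, $\rho\ge1$. Then
\[
\hh(x_1)+\dotsb+\hh(x_\rho)\ge c\,B(L)^{-1-r/\rho}.
\]
\end{thm}
\begin{proof}
Apply Lemma~\ref{spaces}~\ref{sp-box} with $b=B(L)$. The resulting space $M$ has
at least $B(L)$ elements, so $\hh(M)>B(L)^{-1}$ by Theorem~\ref{count}.
\end{proof}

In view of Lemma~\ref{size}, the case $\rho=1$ is
Theorem~\ref{intro-height}~(1).

For Galois extensions we also need the finiteness of isogeny classes
\cite{taguchi,dd}: the Drinfeld modules over $K$ which are $K$-isogenous to
$\phi$ fall into finitely many $K$-isomorphism classes.

\begin{thm}\label{galois}
Let $\eps>0$. If $L/K$ is Galois and $x\in\phi(L)$ is not a torsion point, then
$\hh(x)\ge c\,B(L)^{-1-\eps}$.
\end{thm}
\begin{proof}
Let $G=\Gal(L/K)$. Let $\Gamma$ be the $A$-module generated by the conjugates of
$x$, taken modulo torsion, and let $\rho\ge1$ be its rank. If $\rho\ge r/\eps$ we
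apply Theorem~\ref{independent} to $\rho'=\lceil r/\eps\rceil$ independent
conjugates. They all have height $\hh(x)$, and the claim follows. From now on
assume that $\rho<r/\eps$.

Let $G_1\subset G$ be the kernel of the action on $\Gamma/t\Gamma$. Its index is
at most $|t|^{\rho^2}$, which is bounded in terms of $\eps$. An element of $G_1$
acts on $\Gamma$ as $1+t\nu$ with $\nu\in\operatorname{End}_A(\Gamma)$. The powers
$(1+t\nu)^{p^m}=1+t^{p^m}\nu^{p^m}$ tend to $1$ in the $t$-adic topology and lie
in a finite set, so they are eventually equal to $1$. Hence $G_1$ acts on
$F\otimes_A\Gamma$ through a finite $p$-group. In characteristic $p$ such a group
is upper unitriangular in a suitable basis. It follows that every product of
$\rho$ operators $\sigma-1$ with $\sigma\in G_1$ annihilates $\Gamma$.

Let $m$ be the largest integer for which some point
\[
y=(\sigma_1-1)\dotsm(\sigma_m-1)\,x,\qquad\sigma_1,\dotsc,\sigma_m\in G_1,
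\]
is not torsion, and fix such a point. Then $0\le m<\rho$, so that
$\hh(y)\le2^\rho\,\hh(x)$. By the maximality of $m$, the difference $\sigma y-y$
lies in the torsion submodule $W\subset\phi(L)$ for every $\sigma\in G_1$.

The module $W$ is stable under $G$, and $\#W<B(L)$ by Corollary~\ref{torsion}.
The polynomial $f(X)=\prod_{z\in W}(X-z)$ therefore defines an isogeny
$\phi\to\psi$ over $K$ \cite[\S4.7]{goss}. The point $f(y)$ is a non-torsion
point of $\psi$. It is fixed by $G_1$, so its degree over $K$ is bounded. There
are finitely many possibilities for $\psi$ up to $K$-isomorphism, and hence the
Northcott property gives $\hh_\psi(f(y))\ge c$. Finally the estimate
$h(f(z))=\#W\cdot h(z)+O(1)$, for fixed $f$ and variable $z$, implies
$\hh_\psi(f(y))=\#W\cdot\hh(y)$. We conclude that
$\hh(x)\ge c\,2^{-\rho}B(L)^{-1}$.
\end{proof}

Together with Lemma~\ref{size} this proves Theorem~\ref{intro-height}~(2).

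\subsection{Infinite extensions}

\begin{proof}[Proof of Theorem~\ref{intro-bog}]
By Lemma~\ref{size} the numbers $B(L)$ are bounded on the finite subextensions
of $\cL/K$. Theorem~\ref{independent} with $\rho=1$ gives the Bogomolov property,
and Corollary~\ref{torsion} shows that $\phi(\cL)$ has finite torsion.

Next let $\Gamma\subset\phi(\cL)$ be a submodule of finite rank $\rho$. Choose
$x_1,\dotsc,x_\rho\in\Gamma$ which form a basis of $F\otimes_A\Gamma$. If
$z\in\Gamma$ has coordinates $\alpha_1,\dotsc,\alpha_\rho\in F$ in this basis,
then after clearing denominators we get from \ref{H1} and \ref{H2} that
\[
\hh(z)\le|\alpha_1|^r\,\hh(x_1)+\dotsb+|\alpha_\rho|^r\,\hh(x_\rho).
\]
By the Bogomolov property the image of $\Gamma$ in $F_\infty^\rho$ is discrete.
It contains the cocompact subgroup $A^\rho$, necessarily with finite index. So
$\Gamma$ is finitely generated.

Thus every submodule of finite rank in $\phi(\cL)$ is finitely generated. The
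module $\phi(\cL)$ is countable, and its rank is infinite because this is true
of $\phi(K)$ \cite{poonen}. An $A$-module with these properties is the direct
sum of its torsion submodule and a free module \cite[Appendix]{poonen}.
\end{proof}

\subsection{Sharpness}\label{sharp}

To bound the discriminants of division fields we use a criterion of Fontaine,
see Propositions 1.3 and 1.5 of \cite{fontaine}, and also \cite{yoshida}.

\begin{lem}[Fontaine]\label{fontaine}
Let $k'/k$ be a finite Galois extension of nonarchimedean local fields, let $v$
be the valuation normalized on $k$, and let $m>0$. Suppose that $k'$ embeds over
$k$ into every algebraic extension $E/k$ which admits a homomorphism of
$\cO_k$-algebras
\[
\cO_{k'}\to\cO_E/\{z\in\cO_E\mid v(z)\ge m\}.
\]
Then $v(\fD_{k'/k})\le m+1$.
\end{lem}

\begin{thm}\label{optimal}
Fix a non-torsion point $x_0\in\phi(K)$, and let $L_n$ be the splitting field of
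$\phi_{t^n}(X)-x_0$ over $K$. Then $\rd(L_n)=O(|t|^n)$ as $n\to\infty$. The
Galois extension $L_n/K$ contains $|t|^{rn}$ torsion points and a point of height
$|t|^{-rn}\hh(x_0)$. Consequently the exponent $r$ cannot be lowered in
Theorem~\ref{intro-height}~\textup{(2)}, nor in the bound on the number of points
in Theorem~\ref{intro-count}.
\end{thm}
\begin{proof}
Each root has height $|t|^{-rn}\hh(x_0)$, and the differences of the roots are
the $t^n$-torsion points. It remains to estimate the discriminant.

For almost all places $v$ of $K$ the point $x_0$ and the coefficients of
$\phi_t$ are integral, and $t$ and $a_R$ are units. At such a place every $L_n$
is unramified. For each of the other places we claim that the different of the
local extension $k'/k$ of $L_n/K$ satisfies
\begin{equation}\label{localdiff}
v(\fD_{k'/k})\le n\max\{0,v(t)\}+O(1).
\end{equation}
Summing with the weights $\deg v/[K:F]$ then gives
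$\log\rd(L_n)\le n\log|t|+O(1)$.

Let $Z_j\subset k'$ be the set of roots of $\phi_{t^j}(X)-x_0$ for $0\le j\le n$.
These sets are disjoint because $x_0$ is not torsion. They are bounded
independently of $n$, because $|\phi_t(z)|_v>|z|_v$ when $|z|_v$ is large.
Rescaling the coordinate by a fixed element of $k^\times$, we may assume that
they lie in $\cO_{k'}$. Choose a nonzero $\beta\in\cO_k$ such that $\beta\phi_t$
has integral coefficients. Choose a real number $\theta>0$, smaller than the
absolute value of a uniformizer of $k$, such that
$|a_l|_v\,\theta^{q^l}<|t|_v\,\theta$ for all $l\ge1$. Then $\phi_t$ has no nonzero
root of absolute value at most $\theta$. Moreover, if $b$ is algebraic over $k$
and $|b|_v\le|t|_v\,\theta$, then by Hensel's lemma the equation $\phi_t(X)=b$
has a root in $k(b)$ of absolute value $|b/t|_v$.

Put $\mu=\min\{1,|t|_v\}$. Let $E/k$ be an algebraic extension with a
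homomorphism of $\cO_k$-algebras
\[
\iota\colon\cO_{k'}\to\cO_E/\{z\in\cO_E\mid |z|_v\le|\beta|_v\,\theta\mu^n\}.
\]
By Lemma~\ref{fontaine} the bound \eqref{localdiff} will follow once we show that
$\phi_{t^n}(X)-x_0$ splits in $E$. For $z\in\cO_{k'}$ let $\tilde z\in\cO_E$ be a
lift of $\iota(z)$, with $\tilde x_0=x_0$. Units lift to units. A power of a
uniformizer of $k'$ is a unit times a uniformizer of $k$, so the lifts of a
uniformizer of $k'$ have the same absolute value as the uniformizer itself.
Hence
\begin{equation}\label{separate}
|z-z'|_v>\theta\quad\Longrightarrow\quad|\tilde z-\tilde z'|_v>\theta .
\end{equation}

By induction on $j$ we attach to each $z\in Z_j$ an element $z^*\in E$ such that
$|z^*-\tilde z|_v\le\theta\mu^{n-j}$, and such that $\phi_t(z^*)=\phi_t(z)^*$ if
$j\ge1$. Put $x_0^*=x_0$. Let $z\in Z_j$ with $j\ge1$, and let $y=\phi_t(z)$.
Applying $\iota$ to the identity $\beta\phi_t(z)=\beta y$ we get
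$|\phi_t(\tilde z)-\tilde y|_v\le\theta\mu^n$. Therefore
\[
|y^*-\phi_t(\tilde z)|_v\le\theta\mu^{n-j+1}\le|t|_v\,\theta\mu^{n-j}.
\]
So there is $\xi\in E$ with $\phi_t(\xi)=y^*-\phi_t(\tilde z)$ and
$|\xi|_v\le\theta\mu^{n-j}$. We take $z^*=\tilde z+\xi$.

The map $z\mapsto z^*$ is injective on each $Z_j$, again by induction. Indeed, if
distinct $z,z'\in Z_j$ had the same image, then $\phi_t(z)=\phi_t(z')$ by the
inductive hypothesis, and so $|z-z'|_v>\theta$. By \eqref{separate} this
contradicts $z^*=z'^*$. Thus $\phi_{t^n}(X)-x_0$ has $Q^n$ distinct roots in $E$.
\end{proof}

\begin{rmk}
Theorem~\ref{intro-bog} fails for every Drinfeld module of finite characteristic
over $K$. Choose a nonconstant $t\in A$ outside the characteristic ideal. The
constant coefficient of $\phi_t$ is then a unit at all places, so the proof above
applies with $\mu=1$ throughout. Hence the union of the fields $L_n$ has bounded
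root discriminant, although it contains points of arbitrarily small positive
height.
\end{rmk}

\begin{ex}
The ramification at $\infty$ cannot be ignored. Let $K=F=\Fq(t)$ and let
$\phi_t=t+\tau$ be the Carlitz module. The monic polynomials
\[
P_n=\phi_{t^n}(X)^q+X\in A[X]
\]
have derivative $1$, so their splitting fields are unramified outside $\infty$.
A root $x$ of $P_n$ satisfies $h(\phi_{t^n}(x))=h(x)/q$, and by \ref{H3} this
gives $\hh(x)\le Cq^{-n}$. By the ramification theory of cyclotomic function
fields \cite[Ch.~7]{goss}, only finitely many torsion points of $\phi$ generate
an extension unramified outside $\infty$. Since $P_n$ has $q^{n+1}$ distinct
roots, it has a non-torsion root for all large $n$. Hence the maximal separable
extension of $\Fq(t)$ unramified outside $\infty$ does not have the Bogomolov
property for $\phi$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ad}
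F.~Amoroso and S.~David,
\emph{Le probl\`eme de Lehmer en dimension sup\'erieure},
J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{bauchere}
H.~Bauch\`ere,
\emph{Minoration de la hauteur canonique pour les modules de Drinfeld \`a
multiplications complexes},
J. Number Theory \textbf{157} (2015), 291--328.

\bibitem{bz}
E.~Bombieri and U.~Zannier,
\emph{A note on heights in certain infinite extensions of $\mathbf{Q}$},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem{bg}
V.~Bosser and A.~Galateau,
\emph{Lower bounds for the canonical height on Drinfeld modules},
Int. Math. Res. Not. (2019), no.~1, 165--200.

\bibitem{bd}
W.~D. Brownawell and L.~Denis,
\emph{Linear independence and divided derivatives of a Drinfeld module II},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1581--1593.

\bibitem{dd}
S.~David and L.~Denis,
\emph{Isog\'enie minimale entre modules de Drinfel'd},
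Math. Ann. \textbf{315} (1999), 97--140.

\bibitem{dp}
S.~David and A.~Pacheco,
\emph{Le probl\`eme de Lehmer ab\'elien pour un module de Drinfel'd},
Int. J. Number Theory \textbf{4} (2008), 1043--1067.

\bibitem{demangos}
L.~Demangos,
\emph{Lehmer problem and Drinfeld modules},
\texttt{arXiv:1302.0152}.

\bibitem{denis}
L.~Denis,
\emph{Hauteurs canoniques et modules de Drinfeld},
Math. Ann. \textbf{294} (1992), 213--223.

\bibitem{fontaine}
J.-M. Fontaine,
\emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbf{Z}$},
Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{ghioca}
D.~Ghioca,
\emph{The Lehmer inequality and the Mordell--Weil theorem for Drinfeld modules},
J. Number Theory \textbf{122} (2007), 37--68.

\bibitem{goss}
D.~Goss,
\emph{Basic structures of function field arithmetic},
Springer, Berlin, 1996.

\bibitem{mason}
R.~C. Mason,
\emph{Diophantine equations over function fields},
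London Math. Soc. Lecture Note Ser. \textbf{96}, Cambridge University Press, 1984.

\bibitem{masser}
D.~W. Masser,
\emph{Counting points of small height on elliptic curves},
Bull. Soc. Math. France \textbf{117} (1989), 247--265.

\bibitem{poonen}
B.~Poonen,
\emph{Local height functions and the Mordell--Weil theorem for Drinfeld modules},
Compositio Math. \textbf{97} (1995), 349--368.

\bibitem{serre}
J.-P. Serre,
\emph{Local fields},
Graduate Texts in Math. \textbf{67}, Springer, New York, 1979.

\bibitem{taguchi}
Y.~Taguchi,
\emph{Finiteness of an isogeny class of Drinfeld modules},
J. Number Theory \textbf{74} (1999), 337--348.

\bibitem{yoshida}
M.~Yoshida,
\emph{Ramification of local fields and Fontaine's property $(P_m)$},
J. Math. Sci. Univ. Tokyo \textbf{17} (2010), 247--265.

\bibitem{brd}
\emph{Heights in algebraic extensions of bounded root discriminant},
preprint (2026), \texttt{arXiv:2612.33963}.

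\end{thebibliography}

\end{document}
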